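# Voter model persistence above four dimensions: exact corrections to exponential decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the corrections to the exponential decay of the persistence probability $r(q,t)$ of the Voter model in dimensions $d>4$, for every finite number of opinions $q>1$. We prove that $r=\exp[-ft-g_5t^{1/2}+o(t^{1/2})]$ in $d=5$, that $r=t^{-g_6+o(1)}e^{-ft}$ in $d=6$, and that $e^{ft}r$ has a positive limit for $d\ge7$. The amplitudes $g_5$ and $g_6$ are strictly positive, and are given explicitly in terms of the slope of the decay rate $f=f_d(q)$. The proof uses an ordering by age of the particles in the dual reaction–diffusion system, together with relative entropy estimates.

&nbsp;

In the Voter model [1] each site of $\mathbb Z^d$ holds one of $q$ opinions, initially independent and uniformly distributed. At rate one it copies the opinion of a randomly chosen nearest neighbour. The persistence probability $r(q,t)$ is the probability that the origin keeps its initial opinion throughout $[0,t]$.

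This probability decays algebraically in one dimension [2, 3] and faster in higher dimensions [4]. Howard and Godrèche [5] found by field theory that $-\ln r$ grows as $(\ln t)^2$, $t^{1/2}$, $t/\ln t$ and $t$ for $d=2$, $3$, $4$ and $d>4$ respectively. These orders are established rigorously by the bounds of Bramson, Cox and Griffeath [6], completed in $d=2$ by Maillard and Mountford [7]. For $d>4$ these works describe only the leading term of $\ln r$, and the reaction in the dual system is treated as irrelevant in [5, 8]. Sharp exponential tails are known for certain hitting times of the exclusion process in high dimensions [9, 10], but we know of no counterpart for the Voter model.

Here we show that the reaction affects the decay up to $d=6$, and we compute its effect exactly. Let $d\ge5$ and $1<q<\infty$, non-integer $q$ being defined by (5) below. Let $f=f_d(q)=-\lim t^{-1}\ln r(q,t)$, and let $\gamma$ be the probability that a simple random walk never returns to its starting point. Put
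$$J=q\,\partial_q^+f_d(q),\qquad A=\gamma\,(q-1)J^2, \tag{1}$$
where $\partial_q^+$ is the right derivative. **We prove that $A>0$ and that, as $t\to\infty$,**
$$r(q,t)=\begin{cases}
\exp\left[-ft-\frac43(4-\sqrt2)\left(\frac5{2\pi}\right)^{5/2}A\,t^{1/2}+o(t^{1/2})\right], & (d=5)\\[2mm]
t^{-81A/(4\pi^3)+o(1)}\,e^{-ft}, & (d=6)\\[2mm]
[C_d(q)+o(1)]\,e^{-ft},\quad 0<C_d(q)\le1, & (d\ge7).
\end{cases} \tag{2}$$

We use the following standard facts. The transition probability of a *free walk*, meaning an independent simple random walk of rate one, satisfies [11]
$$p_t(x)\le p_t(0),\qquad p_t(x)=(d/2\pi t)^{d/2}\left[e^{-d|x|^2/2t}+o(1)\right] \tag{3}$$
uniformly in $x$. The relative entropy $H(\nu|\mu)=\langle\ln(d\nu/d\mu)\rangle_\nu$ satisfies the chain rule, Pinsker's inequality, and [12]
$$\langle F\rangle_\nu\le H(\nu|\mu)+\ln\langle e^F\rangle_\mu,\qquad \nu(E)\le\frac{H(\nu|\mu)+\ln2}{\ln(1/\mu(E))}. \tag{4}$$
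Constants $C$ are uniform for $q$ in compact subsets of $(1,\infty)$. For $T\ge3$ we write $b(T)=T^{1/2}$, $\ln T$ and $1$ for $d=5$, $d=6$ and $d\ge7$ respectively.

We begin with the usual duality [2, 3, 5, 6]. Tracing each update of the origin backwards in time gives the following system. Particles are born at rate one on a random neighbour of the origin. They perform coalescing random walks, and disappear on reaching the origin. Let $\xi_t$ be the occupied set, starting from $\xi_0=\emptyset$, and let $N_t=|\xi_t|$. The origin persists precisely when every site of $\xi_t$ initially shared its opinion. Hence
$$r(q,t)=\langle q^{-N_t}\rangle_P, \tag{5}$$
where $P$ is the law of the particle system.

We realize this system by giving particle $i$, born at time $s_i$, its own free walk $X_i(u)$, $u\ge s_i$. The particle *dies* when it reaches the origin or shares a site with a living *younger* particle. Its path remains defined after its death. Revealing coalescing walks one at a time is a familiar device (see for instance [7]). The advantage of this particular order is that the fate of $i$ up to time $u$ depends only on the particles born in $[s_i,u]$, and only on their paths up to time $u$.

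For a horizon $T$, define the weighted measure $Q=Q_T$ by $dQ=q^{-N_T}dP/r(q,T)$. Let $Z_t(\xi)$ be the mean of $q^{-N_t}$ starting from the set $\xi$. In the graphical construction of coalescing walks [1], one extra initial particle increases $N_t$ by $0$ or $1$, so
$$q^{-1}Z_t(\xi)\le Z_t(\xi\cup\{x\})\le Z_t(\xi). \tag{6}$$
Under $Q$ the rate of a transition $\xi\to\xi'$ at time $u$ is multiplied by $Z_{T-u}(\xi')/Z_{T-u}(\xi)$. Thus births occur at rate at most $1$, and each path jumps at rate at most $q$. Note also that $-\ln r(q,T)$ is a concave function of $\ln q$, with derivative $\langle N_T\rangle_Q$.

We shall compare $Q$ with measures in which late deaths carry no weight. Call a nondecreasing function $v$ with $s\le v(s)\le T$ a *deadline*. Let $N^v$ be the number of particles alive at their own deadlines $v(s_i)$, and let $M^v=N^v-N_T$ be the number which die afterwards. Define the probability measure $dQ^v\propto q^{-N^v}dP$.

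Since $v$ is nondecreasing, $N^v$ is determined by the birth times and the paths up to the deadlines. Call these the *early data*. Given the early data, the continuations of the paths under $Q^v$ are therefore free walks. Moreover
$$\frac{dQ}{dQ^v}=\frac{q^{M^v}}{\langle q^{M^v}\rangle_{Q^v}},\qquad H(Q|Q^v)+\ln\langle q^{M^v}\rangle_{Q^v}=\ln q\,\langle M^v\rangle_Q, \tag{7}$$
and both terms on the left of the second identity are nonnegative.

Suppose that $Y_i\in[0,1]$ depends only on the early data and on the continuations of $i$ and of younger particles. Let $\bar Y_i$ be its average over a free continuation of $i$. Integrating out the continuations one at a time shows that $\exp\sum_i[\alpha Y_i-(e^\alpha-1)\bar Y_i]$ has $Q^v$-mean at most one, for any $\alpha>0$. By (4) and (7),
$$\alpha\Big\langle\sum_iY_i\Big\rangle_Q\le\ln q\,\langle M^v\rangle_Q+(e^\alpha-1)\Big\langle\sum_i\bar Y_i\Big\rangle_Q. \tag{8}$$

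Say that two paths *collide* when they come to occupy the same site through a jump or a birth. By (3), a free walk started anywhere at time $v$ collides with a given path during $V\subset[v,T]$ with probability at most
$$C\int_V(1+u-v)^{-d/2}\,[du+d\mathcal N(u)], \tag{9}$$
where $\mathcal N$ counts the birth and the jumps of that path.

Suppose now that $\bar Y_i$ is at most the probability that the free continuation of $i$ collides during $V(s_i)$ with the origin or a younger path. Suppose also that $u-v(s)\ge(u-s)/2$ for $u\in V(s)$. Summing (9) over these paths and using the bounds on the rates under $Q$ gives
$$\Big\langle\sum_i\bar Y_i\Big\rangle_Q\le C\int ds\int_{V(s)}du\,(1+u-s)^{1-d/2}. \tag{10}$$

We apply this to a *cut* at a time $c\in[0,T]$. For $k\ge0$ set $v_k(s)=s+2^{-k}(c-s)$ if $s\le c$, and $v_k(s)=T$ otherwise. Put $m_k=\langle M^{v_k}\rangle_Q$. In (8) take $v=v_{k+1}$ and $\alpha=4\ln q$, and let $Y_i$ indicate a death in $(v_k(s_i),T]$. Then (10) yields
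$$m_k\le\tfrac14m_{k+1}+C\int_0^c(1+2^{-k}a)^{2-d/2}da\le\tfrac14m_{k+1}+C2^kb(T).$$
Since $m_k\le T$ for every $k$, iteration gives
$$m_0,\ m_1\le Cb(T). \tag{11}$$

Write $Q^0=Q^{v_0}$ and $M=M^{v_0}$. Thus $M$ counts the particles born before $c$ which die after $c$. The weight $q^{-N^{v_0}}$ factorizes over the two sides of the cut, so (7) and (11) give
$$I(c,T):=\ln\frac{r(q,T)}{r(q,c)\,r(q,T-c)}=\ln\langle q^M\rangle_{Q^0}\in[0,Cb(T)]. \tag{12}$$
In particular $\ln r$ is superadditive. The rate $f$ therefore exists, and is concave in $\ln q$, so that $J$ is well defined.

Let $\Psi_q(t)=-\ln r(q,t)-ft$. Then $I(c,T)=\Psi_q(c)+\Psi_q(T-c)-\Psi_q(T)$ and $\Psi_q(t)=o(t)$. Consequently
$$\Psi_q(t)=\sum_{k\ge0}2^{-k-1}I(2^kt,2^{k+1}t),\qquad 0\le\Psi_q(t)\le Cb(t). \tag{13}$$
The rest of the analysis depends on the dimension.

$\bullet\ \boldsymbol{d\ge7}$. Mark each particle independently with probability $1/q$, and let $E_t$ be the event that all particles alive at time $t$ are marked. Its probability is $r(q,t)$. For $0=t_0<t_1<\dots<t_n$, the event $E_{t_1}\cap\dots\cap E_{t_n}$ says that, for each $k$, every unmarked particle born in $(t_{k-1},t_k]$ is dead at $t_k$. With our ordering these $n$ conditions are independent, so
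$$P(E_{t_1}\cap\dots\cap E_{t_n})=\prod_{k=1}^n r(q,t_k-t_{k-1}).$$
Thus $r$ is the $p$-function of a regenerative phenomenon in the sense of Kingman [13].

Fix $h>0$. The sequence $u_n=e^{fnh}r(q,nh)$ satisfies a renewal equation $u_n=\sum_{m=1}^nF_mu_{n-m}$, with $F_m\ge0$ and $F_1>0$. By (13), $e^{-C}\le u_n\le1$. The series $\sum u_nz^n$ then converges for $0\le z<1$ and diverges at $z=1$, which forces $\sum F_m=1$. The renewal theorem [14] states that such a sequence converges. For $nh\le t\le(n+1)h$, monotonicity of $r$ gives
$$e^{-fh}u_{n+1}\le e^{ft}r(q,t)\le e^{fh}u_n.$$
Letting $t\to\infty$ and then $h\to0$ proves the last line of (2).

$\bullet\ \boldsymbol{d=5,6}$. Define
$$k(\tau)=\int_\tau^{2\tau}p_w(0)\,dw,\qquad D(t)=2\int_0^\infty\min(\tau,t)\,k(\tau)\,d\tau,$$
$$\Delta(c,T)=D(c)+D(T-c)-D(T)=2\int_0^cds\int_c^Tdu\,k(u-s).$$
By (3),
$$D'(t)\sim\Big(\frac d{2\pi}\Big)^{d/2}\frac{2-2^{2-d/2}}{(d/2-1)(d/2-2)}\,t^{2-d/2}.$$
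Hence $D(t)\sim\frac43(4-\sqrt2)(5/2\pi)^{5/2}t^{1/2}$ in $d=5$, and $D(t)\sim(81/4\pi^3)\ln t$ in $d=6$. We must therefore show that $\Psi_q=AD+o(b)$.

Fix $q_0>1$, and let $J$ and $A$ denote the values (1) at $q_0$. We shall prove the following two estimates. For every $\zeta>0$ there are $q_1>q_0$ and $C_\zeta$ such that, for all large $T$ and all $q\in[q_0,q_1]$,
$$I(c,T)\ge A\Delta(c,T)-\zeta b(T)\qquad(0\le c\le T), \tag{14}$$
$$\frac1T\int_0^T[I(c,T)-A\Delta(c,T)]\,dc\le\Big[\zeta+C_\zeta\Big(\frac{\langle N_T\rangle_Q}T-J\Big)_+\Big]b(T). \tag{15}$$
Steps (i)–(v) establish them, and step (vi) deduces the result. Allowing $q$ to vary will spare us any assumption that $f$ is differentiable. In (i)–(v) we write $b=b(T)$, and all error terms are uniform in $c$ and $q$.

(i) We first express $I$ through collision probabilities. Let $i$ be born before $c$, and let $V\subset(c,T]$. If $i$ is dead at time $c$, put $\pi_i(V)=0$. Otherwise let $\pi_i(V)$ be the probability that a free walk started from $X_i(c)$ at time $c$ collides during $V$ with the origin or a living younger particle, the younger paths being held fixed. Put
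$$\pi_i=\pi_i((c,T]),\qquad\Lambda=\sum_i\ln[1+(q-1)\pi_i],\qquad d\tilde Q=q^Me^{-\Lambda}dQ^0.$$
The density $q^Me^{-\Lambda}$ has one factor for each particle born before $c$. That factor is at most $q$, and has mean one given the early data and the younger paths. So $\tilde Q$ is a probability measure, and it agrees with $Q^0$ on the early data. Since $dQ/d\tilde Q=e^{\Lambda-I}$, positivity of relative entropy gives
$$\langle\Lambda\rangle_{\tilde Q}\le I\le\langle\Lambda\rangle_Q. \tag{16}$$
Under $\tilde Q$, particle $i$ dies after $c$ with conditional probability at most $q\pi_i$. Also $\Lambda\ge\ln q\sum_i\pi_i$. Hence (12) and (16) imply $\langle M\rangle_{\tilde Q}\le Cb$.

(ii) We next discard the time scales which contribute little. Take a small $\delta>0$. Put $\kappa=1/\ln T$, and put $\ell=T^{3/4}$ in $d=5$ and $\ell=T^\delta$ in $d=6$. Call a birth time $s=c-a$, and a particle born then, *good* if $a\ge\ell/\kappa$ and $s\ge\delta c$. Set
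$$V(s)=[c+\delta a,\,c+a/\delta]\cap[0,T]$$
for good $s$, and $V(s)=\emptyset$ otherwise. For large $T$,
$$\int_0^cds\int_{(c,T]\setminus V(s)}du\,(1+u-s)^{1-d/2}\le C\delta^{1/2}b. \tag{17}$$
Indeed, for good $s$ the inner integral is at most $C\delta^{1/2}a^{2-d/2}$. The times with $a<\ell/\kappa$ contribute at most $Cb(\ell/\kappa)$, and those with $s<\delta c$ at most $C\delta b$.

Apply (8) with $v=v_1$ and $Y_i=\pi_i((c,T]\setminus V(s_i))$. Using (10), (11), (16) and (17), we obtain for $\alpha\ge1$
$$I\le(q-1)\langle\Pi\rangle_Q+C(\alpha^{-1}+e^\alpha\delta^{1/2})\,b,\qquad\Pi=\sum_{i\ \rm good}\pi_i(V(s_i)). \tag{18}$$
By choosing $\alpha$ large and then $\delta$ small, we make the error terms in (17) and (18) arbitrarily small multiples of $b$. From now on $\delta$ is fixed, and constants may depend on it.

(iii) To evaluate $\Pi$, divide $[0,T]$ into *windows* at the points $c\pm w_k$, where $w_0=0$ and $w_{k+1}=w_k+\ell+\kappa w_k$. There are $O(\ln^2T)$ windows. All have length at least $\ell$, except possibly the two truncated at $0$ and $T$.

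Let $e_i$ be the right end of the window in which $i$ is born, and let $x_i=X_i(e_i)$. Call $i$ a *survivor* if it is alive at $e_i$. The $e_i$ define a deadline, with associated measure $Q'$ and number of late deaths $M'$. Under $Q'$ the early data in a window $W$ have law $Q_{|W|}$. In what follows, early data and continuations refer to this deadline.

For both $\nu=Q$ and $\nu=\tilde Q$ we have
$$H(\nu|Q')\le\ln q\,\langle M'\rangle_\nu\le Cb\ln^2T=o(\kappa\ell). \tag{19}$$
The first inequality holds because $d\nu/dQ'\le q^{M'}$. For $Q$, the second follows by applying (11) at every endpoint of a window. For $\tilde Q$, the variable $M'-M$ has the same law as under $Q^0$. We bound its mean by (11) with horizons $c$ and $T-c$, and we bound the mean of $M$ by step (i).

Call a path *tame* if it makes at most $K\ell$ jumps in every subinterval of $[0,T]$ of length $\ell$, and define tameness of the birth process in the same way. Take $K$ to be a large constant. The bounds on the rates, together with the bound $q$ on each factor of $d\tilde Q/dQ^0$, show that under either $\nu$ everything is tame outside an event of probability smaller than any power of $1/T$. Since $\Pi$ is at most the number of births, this event is negligible.

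For a good particle $i$ write $a=a_i=c-s_i$. Call $j$ *relevant* to $i$ if $s_i<s_j\le c+a/\delta$. The windows of $i$ and of its relevant particles have length $O(\kappa a)$. By (9), a free walk started anywhere at or before time $c$ collides with a given tame path during $V(s_i)$ with probability $O(a^{1-d/2})$. If the births are tame, there are $O(a)$ relevant particles, and
$$\sum_{i\ \rm good}a_i^{2-d/2}\le Cb,\qquad\sum_{i\ \rm good}a_i^{1-d/2}+\max_{i\ \rm good}a_i^{2-d/2}\le\frac{Cb}\ell. \tag{20}$$
When everything is tame, we therefore have $\pi_i(V(s_i))=O(a_i^{2-d/2})=o(1)$ and $\Pi\le Cb$. The lower bound in (16) becomes
$$I\ge(q-1)\langle\Pi\rangle_{\tilde Q}-o(b). \tag{21}$$

(iv) We now replace the interacting particles in $\Pi$ by free walks. The *targets* of a good survivor $i$ are the relevant survivors $j$ whose continuations are tame, whether or not they die later. Target $j$ is *active* during
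$$V_{ij}=V(s_i)\cap[e_j+\kappa a_i,\,T].$$
Let $\sigma_i$ be the probability that a free walk started from $X_i(c)$ at time $c$ collides with an active target. Set $\sigma_i=0$ if the births are not tame. Then $\sigma_i\le Ca_i^{2-d/2}$ always.

When everything is tame, $\Pi$ and $\sum_i\sigma_i$ differ for four reasons. The origin contributes $O(a_i^{1-d/2})$ for each $i$. Each relevant particle spends a time $O(\kappa a_i)$ before it can become active, and these periods contribute $O(\kappa a_i^{2-d/2})$ by (9). At most $M'$ targets die, which contributes $O(M'a_i^{1-d/2})$. Finally, at most $M'$ good survivors die before $c$. By (20) the total difference is at most
$$Cb\,[\kappa+(1+M')/\ell],$$
whose $\nu$-mean is $o(b)$ by (19).

Let $\eta_j$ be the total variation distance between the free law and the $\nu$-law of the continuation of $j$, given the early data and the younger continuations. The chain rule and Pinsker's inequality give
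$$\Big\langle\sum_j\eta_j^2\Big\rangle_\nu\le H(\nu|Q'). \tag{22}$$

We make two replacements. First we average $\sigma_i$ over a free continuation of $i$ from $(x_i,e_i)$, obtaining $\bar\sigma_i$. This changes its conditional mean by at most $C\eta_ia_i^{2-d/2}$.

Next we write $\bar\sigma_i=\sum_j\sigma_{ij}$, the sum being over relevant survivors. Here $\sigma_{ij}$ is the probability that $j$ is the youngest target with which the free walk collides while that target is active. It is $O(a_i^{1-d/2})$, and it depends only on the early data and on the continuations of $j$ and of younger particles. We average it over a free continuation of $j$, obtaining $\bar\sigma_{ij}$. This changes its conditional mean by at most $C\eta_ja_i^{1-d/2}$.

Using $\eta\le\kappa+\eta^2/\kappa$ together with (19), (20) and (22), we find that the total mean error in the two replacements is at most
$$Cb\,[\kappa+H(\nu|Q')/(\kappa\ell)]=o(b).$$

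Let $m_{ij}$ be the probability that two free walks from $(x_i,e_i)$ and $(x_j,e_j)$ collide during $V_{ij}$. The difference $m_{ij}-\bar\sigma_{ij}$ comes from untame walks, which are negligible, and from the event that $i$ collides both with $j$ and with a younger target. Given a tame path of $i$, the collision with $j$ has probability $O((\kappa a)^{1-d/2})$ by (9). Hence, for tame births,
$$m_{ij}-\bar\sigma_{ij}=O\big(a^{2-d/2}(\kappa a)^{1-d/2}\big)=o(a^{1-d/2}).$$

To compute $m_{ij}$, decompose according to the last time in $V_{ij}$ at which the two walks are together. They separate at rate $2$. They then stay apart for a time $\tau$ with probability $\gamma+O((1+\tau)^{1-d/2})$, and this error is integrable. Therefore
$$m_{ij}=2\gamma\int_{V_{ij}}p_{2u-e_i-e_j}(x_i-x_j)\,du+O(a^{-d/2}). \tag{23}$$
The same factor $\gamma$ governs the density of coalescing walks without a source [15].

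Call a survivor in the window $W$ *central* if $|x_i|\le\kappa^{-1/4}|W|^{1/2}$. For $s'>s$ put
$$\Phi(s,s')=2\gamma\int_{V(s)\cap[s',T]}p_{2u-s-s'}(0)\,du.$$
By (3) and (23), $m_{ij}\le\Phi(s_i,s_j)+o(a^{1-d/2})$. Equality holds to this accuracy if both particles are central, since then $|x_i-x_j|^2=o(a)$. Moreover $\Phi$ varies by only $o(a^{1-d/2})$ as good $s$ and $s'>s$ range over their windows.

For $s\in W$, let $n(s)$ be the number of survivors in $W$ divided by $|W|$. Define $n^*(s)$ in the same way using central survivors. Pairs in the same window, truncated windows, and windows which are only partly good contribute $O(\kappa b)$ in total. We may in particular set $n=n^*=J$ on truncated windows. Writing $\chi$ for the indicator that the births are tame, we conclude that
$$\langle\chi B[n^*]\rangle_\nu-o(b)\le\langle\Pi\rangle_\nu\le\langle\chi B[n]\rangle_\nu+o(b), \tag{24}$$
where
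$$B[n]=\int_0^cds\int_s^Tds'\,n(s)\,n(s')\,\Phi(s,s').$$
Integration over $s'$ gives $B[1]=2\gamma\int_0^c ds\int_{V(s)}k(u-s)\,du$. By (17), this differs from $\gamma\Delta(c,T)$ by at most $C\delta^{1/2}b$, with $C$ independent of $\delta$.

(v) It remains to identify the flux $n$ with $J$. Given $\varepsilon>0$, the definition of $J$ and the continuity of $f$ provide $\lambda>0$ and $q_1>q_0$ such that
$$f(qe^\lambda)-f(q)\ge\lambda(J-\varepsilon/2)\qquad(q_0\le q\le q_1).$$
Markov's inequality and (13) then give
$$Q_w\big(N_w\le(J-\varepsilon)w\big)\le e^{\lambda(J-\varepsilon)w}\,\frac{r(qe^\lambda,w)}{r(q,w)}\le e^{-\lambda\varepsilon w/2+Cb(w)}. \tag{25}$$

Consider a window of length $w\ge\ell$. Under $P$, the number of its paths ending farther than $\kappa^{-1/4}w^{1/2}$ from the origin is Poisson, with mean at most $C\kappa^{1/2}w$. For large $T$ it exceeds $\varepsilon w$ with probability at most $e^{-2w}$. Since $r(q,w)\ge e^{-w}$, the same event has $Q_w$-probability at most $e^{-w}$.

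Thus $Q'(n^*(s)<J-2\varepsilon)$ is exponentially small in $\ell$. By (4) and (19),
$$\nu\big(n^*(s)<J-2\varepsilon\big)=o(1) \tag{26}$$
uniformly in $s$. Equations (21), (24) and (26) prove (14), once $\delta$, $\varepsilon$ and $q_1-q_0$ are taken small in that order.

For (15), we use that $n$ is bounded when $\chi=1$, so that
$$\chi\,n(s)n(s')\le J^2+C(n(s)-J)_++C(n(s')-J)_+. \tag{27}$$
Under $Q$, the bound (26) holds with any interval $W\subset[0,T]$ of length $w\ge\ell$ as the window, by cutting at its two ends. Let $N_T(W)$ count the particles born in $W$ which are alive at time $T$. From (11) and (26), the flux in $W$ satisfies
$$0\le\langle(n-J)_+\rangle_Q\le\frac{\langle N_T(W)\rangle_Q}w-J+2\varepsilon+o(1).$$
Integrate this over all positions of $W$ in $[0,T]$ and divide by $T$. For $w=o(T)$ the result is at most
$$\langle N_T\rangle_Q/T-J+2\varepsilon+o(1). \tag{28}$$

Now put $s=c-a$ and $s'=c+a'$. At fixed $a$ and $a'$, the untruncated windows containing $s$ and $s'$ are simply translated as $c$ varies. So (28) bounds the average over $c$ of the mean of each positive part in (27). The kernel $\Phi$ is at most $Ca^{1-d/2}$ and is supported in $\ell\le a\le T$, $|a'|\le a/\delta$. The integral of this bound over $a$ and $a'$ is at most $Cb$. Inserting these estimates into (24) and (18) proves (15).

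(vi) We can now conclude. The function $D$ satisfies the series identity in (13), with $\Delta$ in place of $I$. Hence (14) at $q=q_0$ gives
$$\Psi_{q_0}(t)\ge AD(t)-o(b(t)).$$

For the opposite bound, fix a large $\beta$ and choose $q$ so that $\ln(q/q_0)=\beta b(t)/t$. For every $T\ge t$, concavity in $\ln q$ and (13) give
$$\langle N_T\rangle_Q\le\frac{\ln[r(q_0,T)/r(q,T)]}{\ln(q/q_0)}\le JT+\frac{Cb(T)\,t}{\beta b(t)}\le(J+C/\beta)\,T.$$
Put $\phi=\Psi_q-AD$ and
$$R(T)=\frac2T\int_0^T\phi(s)\,ds-\phi(T).$$
This is the left side of (15). Taking $\beta$ large in terms of $\zeta$, we find from (14) and (15) that $|R(T)|\le2\zeta b(T)$ for all $T\ge t$, provided $t$ is large.

The function $T^{-2}\int_0^T\phi$ has derivative $-R(T)/T^2$ and tends to zero at infinity. It follows that
$$\phi(t)=2t\int_t^\infty\frac{R(T)}{T^2}\,dT-R(t),\qquad\text{so that}\qquad|\phi(t)|\le C\zeta b(t),$$
with an absolute constant $C$. To return from $q$ to $q_0$, we use concavity once more:
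$$\Psi_{q_0}(t)-\Psi_q(t)\le\ln(q/q_0)\,\big[Jt-\langle N_t\rangle_{Q_t}\big]\le o(b(t)).$$
The last inequality follows from (25), in which $\varepsilon$ is arbitrary because $q\to q_0$ as $t\to\infty$. Since $\zeta$ is also arbitrary, $\Psi_{q_0}=AD+o(b)$. This proves the first two lines of (2).

We finally show that $J>0$, so that these corrections never vanish. The argument holds for all $d\ge5$. It suffices to prove that $\liminf\langle N_T\rangle_Q/T>0$ for every $q$, since by concavity $J(q)$ is at least the value of this limit at $2q$.

We use the graphical construction. Arrows occur along each directed edge at rate $1/2d$ and carry any particle at their tail to their head. Arrows out of the origin create particles. Inserting one arrow changes $N_T$ by at most one, so arrows have intensity at most $q/2d$ under $Q$.

Let $G=\int_0^\infty p_t\,dt$, and let $\rho(y)$ be the time average of $Q(y\in\xi_u)$. Split the trajectories at their mergers into segments. The mean number of segments is at most $2T$. Suppose that a segment starts at $z$ in the configuration $\xi$. Under $P$, given the system evolving from $\xi\setminus\{z\}$, the segment is a stopped free walk, and removing $z$ can only increase the weight. By (6), its mean time at $y$ under $Q$ is therefore at most $qG(y-z)$. Thus $\rho\le q\,G*\mu$ for a measure $\mu$ of mass at most $2$.

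Now follow the arrows from a point $(x,s)$. Given the process $\xi$, this line is a free walk until it meets $\xi$ or the origin. By the bounds on the rates, the probability of such a meeting before $T$, averaged over $s$, is at most
$$C[G(x)+\rho(x)+G*\rho(x)]\le C[G(x)+G*G*\mu(x)].$$
For $d\ge5$ the function $G*G$ is finite and tends to zero at infinity. The average of the right side over a large ball is therefore small, uniformly in $\mu$. So for each $T$ there is a site $x\ne0$, in a ball independent of $T$, for which the averaged meeting probability is at most $1/4$.

Join $0$ to $x$ by a shortest lattice path $\Gamma$. Let $\mathcal B_s$ be the event that the line from $(x,s)$ meets neither $\xi$ nor the origin, and that no arrow touches $\Gamma$ during $[s-\tau,s]$. For a small fixed $\tau$ and large $T$, we have $\int_\tau^TQ(\mathcal B_s)\,ds\ge T/2$.

On $\mathcal B_s$, insert during $[s-\tau,s]$ a sequence of arrows running along $\Gamma$ from $x$ to $0$, and then back from $0$ to $x$. This empties $\Gamma$ and places a new particle at $x$, which survives until $T$ without meeting any other. The weight decreases by a factor of at most $q$. Under $P$, the probability of this pattern of arrows is at least $c_0$ times that of having none, with $c_0>0$ independent of $T$. Integrating over $s$ gives
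$$\tau\langle N_T\rangle_Q\ge\frac{c_0T}{2q}.$$
Hence $J>0$, and the proof of (2) is complete.

To summarize, for $d\ge5$ the persistence probability is asymptotic to a constant times an exponential if and only if $d\ge7$. Six is thus a further critical dimension, in addition to the dimensions two and four found in [5]. In $d=5$ and $6$ the correction comes from rare coalescences far from the origin, and depends on the behaviour near the source only through the escaping flux $J$. We have not evaluated $f_d(q)$ or $C_d(q)$ in closed form, and the proof does not cover $q=\infty$. In $d=5$ and $6$, equations (1) and (2) fix the correction from the function $f_d(q)$ with no free parameter.
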